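\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{The symplectic variance of the divisor function over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuperberg and Lal\'in conjectured that the mean square of $\sum_{n\le x}d_k(n)\chi_D(n)$ over fundamental discriminants $y<D\le 2y$ is governed by a piecewise polynomial that comes from symplectic matrices. We prove their conjecture for the classical divisor function $d_2$, unconditionally, with sharp cutoffs, and in the whole range $x\le y^{2-\varepsilon}$. We also obtain an asymptotic formula for the fourth moment of $\sum_{n\le x}\chi_D(n)$. The cutoffs are handled through a bound for the mean square over $D$ of $\int_T^{2T}|L(\frac12+it,\chi_D)|^2\dd t$ that loses no power of $T$.
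\end{abstract}

\maketitle

\section{Introduction}

This article concerns the size of the divisor function twisted by a real character. Let $d_k(n)$ count the ordered factorizations of $n$ into $k$ positive integers. For a fundamental discriminant $D$ with Kronecker symbol $\chi_D$, put
\[\mathcal T^S_{d_k;x}(D):=\sum_{n\le x}d_k(n)\chi_D(n),\]
and let $\mathbb E^*_y$ denote the average over fundamental discriminants $y<D\le 2y$.

Keating, Rodgers, Roditty-Gershon, and Rudnick \cite{KR3} found that variances of $d_k$ over $\F_q[T]$ tend to unitary matrix integrals as $q\to\infty$, and they used this to make conjectures over the integers. Rodgers and Soundararajan \cite{RS} proved an averaged and smoothed form of one of these conjectures in part of its range. Kuperberg and Lal\'in \cite{KL1,KL2} showed that problems involving quadratic characters lead instead to
\[I^S_{d_k,2}(n;N):=\int_{\mathrm{Sp}(2N)}\Big|\sum_{j_1+\cdots+j_k=n}\mathrm{Sc}_{j_1}(U)\cdots\mathrm{Sc}_{j_k}(U)\Big|^2\dd U,\]
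where $\det(I+xU)=\sum_j\mathrm{Sc}_j(U)x^j$. When $n=2cN$ this integral is asymptotic to $\gamma^S_{d_k,2}(c)(2N)^{2k^2+k-2}$, for a piecewise polynomial $\gamma^S_{d_k,2}$ whose pieces meet at the multiples of $\frac12$. They proposed the following.

\begin{conj}[\cite{KL2,KL3}]\label{conj}
If $x\to\infty$ and $x^{1/k+\varepsilon}\le y$, then
\[\mathbb E^*_y\,\mathcal T^S_{d_k;x}(D)^2\sim a_k^S\,x\,\gamma^S_{d_k,2}\Big(\frac{\log x}{\log y}\Big)(\log y)^{2k^2+k-2},\]
where
\[a_k^S=2\prod_p\Big(1-\frac1p\Big)^{k(2k+1)}\frac1{p+1}\Big(1+\frac p2\Big(\Big(1+\frac1{\sqrt p}\Big)^{-2k}+\Big(1-\frac1{\sqrt p}\Big)^{-2k}\Big)\Big).\]
\end{conj}

The factor $2$ in $a_k^S$ is the correction made in \cite{KL3}. That paper verifies the conjecture for $y\ge x^2(\log x)^C$, using the generalized Riemann hypothesis to discard the off-diagonal terms. This range lies within the first polynomial piece. For smoothed long Dirichlet polynomials, Conrey and Rodgers \cite{CR} obtained the first off-diagonal terms under the Lindel\"of hypothesis.

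Our main result settles Conjecture \ref{conj} for $k=2$.

\begin{thm}\label{thm:main}
Uniformly for $y\ge4$ and $2\le x\le y^2$,
\[\mathbb E^*_y\,\mathcal T^S_{d_2;x}(D)^2=a_2^S\,x\,\gamma^S_{d_2,2}\Big(\frac{\log x}{\log y}\Big)(\log y)^8+O\big(x(\log x)^7\big).\]
Here $\gamma^S_{d_2,2}(c)=\gamma^S_{d_2,2}(2-c)$ is positive for $0<c<2$, and
\begin{equation}\label{eq:gamma}
\gamma^S_{d_2,2}(c)=\begin{cases}\dfrac{c^8}{215040}&0\le c\le\frac12,\\[2ex]
\dfrac{c^8}{215040}-\dfrac{(2c-1)^6(17-4c-4c^2)}{2580480}&\frac12\le c\le1.\end{cases}
\end{equation}
\end{thm}

\begin{rem}
The theorem is unconditional and passes through all the transitions, at $x=y^{1/2}$, $y$, and $y^{3/2}$. Our method stops at $k=2$, since the middle range for $k=3$ involves the sixth moment of quadratic Dirichlet $L$-functions. We do not treat the conjectures of \cite{KL2} on prime moduli or on Gaussian sectors.
\end{rem}

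The same argument applies to the fourth moment of real character sums. Jutila \cite{Jutila} conjectured that $\mathbb E^*_y\,\mathcal T^S_{d_1;x}(D)^{2m}\ll x^m(\log y)^{O_m(1)}$. Virtanen \cite{Virtanen} proved this for $m=2$ with $y^\varepsilon$ in place of the logarithms, and Gao and Zhao \cite{GZ} obtained bounds for all $m$ under the generalized Riemann hypothesis. To state an asymptotic formula for $m=2$, let $\alpha_{u,v}(s)$ be the area of the part of the rectangle $[v,u]\times[-v,v]$ where the sum of the coordinates exceeds $s$, and put
\[\beta(c):=\frac18\iint_{0<v<u<1/2}\alpha_{u,v}(|1-2c|)^2\dd u\dd v.\]
This is positive for $0<c<1$.

\begin{thm}\label{thm:fourth}
Uniformly for $y\ge4$ and $2\le x\le y$,
\[\mathbb E^*_y\,\mathcal T^S_{d_1;x}(D)^4=a_2^S\,x^2\,\beta\Big(\frac{\log x}{\log y}\Big)(\log y)^6+O\big(x^2(\log y)^{23/4+\varepsilon}\big).\]
\end{thm}

In both theorems we write the sum as an integral over the critical line. The main term comes from a neighborhood of the central point, where we need a shifted fourth moment. Building on work of Li \cite{Li}, Shen and Stucky \cite{SS} evaluated this moment for discriminants $8d$ of size $X$ and shifts of size $1/\log X$, with error $O(X(\log X)^{6+\varepsilon})$. We require all positive discriminants and shifts of constant size, so we prove the version that we use. The proof relies on Soundararajan's Poisson summation method \cite{Sound}. As in Sawin's work over function fields \cite{Sawin}, we first multiply by a Weyl denominator. Completed $L$-functions with large shifts are used for a related purpose in \cite{JST}.

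The rest of the critical line is the principal obstacle when $x>y$. Heath-Brown's bound \cite{HB} for the fourth moment at height $T$ exceeds the expected size by a factor of $T$, and heights up to $x/y$ matter. We recover this factor by averaging over $t$ before squaring.

\begin{thm}\label{thm:mom}
If $Y\ge1$ and $T\ge(\log 10Y)^{300}$, then
\[\sum_{Y<|D|\le2Y}\Big(\int_T^{2T}|L(\tfrac12+it,\chi_D)|^2\dd t\Big)^2\ll YT^2(\log YT)^2.\]
\end{thm}

The integral is essentially a character sum of length $YT$. The large sieve loses a factor of $T$ on such a sum, but the coefficients are sparse enough to compensate exactly. Since no power is saved, we cannot afford the factor $(MN)^\varepsilon$ in the large sieve of \cite{HB}, and we prove a dyadic form without it.

The plan is as follows. Section \ref{sec:sieve} contains the large sieve inequality. In Section \ref{sec:mean} we derive several mean value estimates from it, including Theorem \ref{thm:mom}. Section \ref{sec:shifted} treats the shifted fourth moment, and Section \ref{sec:leading} compares its main term with the symplectic integral. Theorems \ref{thm:main} and \ref{thm:fourth} are proved in Section \ref{sec:proofs}.

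Throughout, $D\ne1$ is a fundamental discriminant unless stated otherwise, $\langle t\rangle=1+|t|$, and $\tilde f(s)=\int_0^\infty f(u)u^{s-1}\dd u$. Implied constants may depend on $\varepsilon$. For $Y\ge1$ we write
\[\|f\|_Y:=\Big(\frac1Y\sum_{Y<|D|\le2Y}|f(D)|^2\Big)^{1/2}.\]

\section{A large sieve inequality on dyadic ranges}\label{sec:sieve}

The aim of this section is the following inequality.

\begin{prop}\label{prop:sieve}
For $M,N>0$ and complex numbers $a_m$,
\[\sum_{N<|D|\le2N}\Big|\sum_{M<m\le2M}\mu^2(m)a_m\chi_D(m)\Big|^2\ll(M+N)\sum_m|a_m|^2.\]
\end{prop}

It will follow from an exact orthogonality relation with positive weights. Let $m,m'$ run over the odd square-free positive integers in a fixed class modulo $4$. Put $q=mm'/(m,m')^2$ and $\chi=\leg{\cdot}{q}$, an even primitive character. We use the $L$-series that Zagier \cite{Zagier} attaches to the discriminant $mm'$, namely
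\[L_{m,m'}(s)=L(s,\chi)\prod_{p\mid(m,m')}\big(1-\chi(p)p^{-s}+p^{1-2s}\big).\]
The function $\Lambda_{m,m'}(s)=(mm'/\pi)^{s/2}\Gamma(s/2)L_{m,m'}(s)$ is invariant under $s\mapsto1-s$. It is entire unless $m=m'$, in which case it has simple poles at $1$ and $0$ with residues $m$ and $-m$. Define $K_n(m,m')$ by
\[\sum_{n\ge1}\frac{K_n(m,m')}{n^s}=\frac{\zeta(2s+1)}{\zeta(2s)}L_{m,m'}(s).\]

\begin{lem}\label{lem:kernel}
Each kernel $K_n$ is positive semidefinite, and $K_n(m,m')\ll_{m,m'}1$. If $n$ is square-free, then $K_n(m,m')=\leg nm\leg n{m'}$.
\end{lem}

\begin{proof}
The kernel is multiplicative in $n$. Let $e_p(m)=\leg{p}{m/(m,p)}$. The Euler factor at $p$ shows that
\[K_{p^j}(m,m')=e_p(m)^je_p(m')^j\,\kappa_j(v_p(m),v_p(m')),\]
where the matrices $\kappa_j$, indexed by $\{0,1\}$, satisfy
\[\sum_{j\ge0}\kappa_jX^j=\frac1{1-X^2/p}\begin{bmatrix}1+X&1-X^2\\1-X^2&1+(p-1)X^2+pX^3\end{bmatrix}.\]
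Thus $\kappa_j=\kappa_{j-2}/p$ for $j\ge4$, and
\[\kappa_0=\begin{bmatrix}1&1\\1&1\end{bmatrix},\quad\kappa_1=\begin{bmatrix}1&0\\0&0\end{bmatrix},\quad\kappa_2=\frac1p\begin{bmatrix}1&1-p\\1-p&p^2-p+1\end{bmatrix},\quad\kappa_3=\begin{bmatrix}1/p&0\\0&p\end{bmatrix}.\]
These matrices are positive semidefinite, and entrywise products preserve this property. The other two claims can be read from the entries.
\end{proof}

\begin{lem}\label{lem:weight}
There are a constant $c_0>0$ and a function $\Theta:(0,\infty)\to(0,\infty)$ with the following properties. For each $u>0$, the function $w\mapsto\Theta(ue^{-w})$ extends holomorphically to $|w|\le1$, where it is $O(\Theta(u))$. For each $R>0$, the weight $\Theta_R(u)=R^{-1}\Theta(u/R)+\Theta(Ru)$ satisfies
\begin{equation}\label{eq:orth}
\sum_{n\ge1}\Theta_R\Big(\frac n{\sqrt{mm'}}\Big)K_n(m,m')=\begin{cases}c_0(1+R^{-1})m&m=m',\\0&m\ne m'.\end{cases}
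\end{equation}
\end{lem}

\begin{proof}
Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and define $\Theta$ by
\[\tilde\Theta(s)=(2\sqrt\pi)^{-s}\xi(2s)\,\xi(3-2s)\,\Gamma(s+\tfrac32)\,\Gamma(1-\tfrac s2),\qquad-\tfrac32<\re s<2.\]
Recall Riemann's formula $\xi(2s)=\tilde\phi(s)$, where $\phi(u)=\sum_{n\ge1}(2\pi^2n^4u^2-3\pi n^2u)e^{-\pi n^2u}$. The terms are positive for $u\ge1$, and $\phi(1/u)=\sqrt u\,\phi(u)$, so $\phi>0$. Hence $\Theta$ is a dilate of the multiplicative convolution of the positive functions $\phi(u)$, $u^{-3/2}\phi(1/u)$, $u^{3/2}e^{-u}$, and $2u^{-2}e^{-1/u^2}$. In particular $\Theta>0$.

At height $t$ in a vertical strip, $\tilde\Theta$ decays faster than $e^{-2|t|}$. Moving the contour of the inverse Mellin transform past the simple poles at $-\frac32$ and $2$ gives $\Theta(u)\asymp\min(u^{3/2},u^{-2})$. It also gives the same upper bound for $\Theta(ue^{-w})$ when $|w|\le1$.

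By the duplication formula, $\tilde\Theta_R(s)\zeta(2s+1)/\zeta(2s)=\pi^{-s/2}\Gamma(s/2)f(s)$, where
\[f(s)=\tfrac14(2s-1)(R^{s-1}+R^{-s})\,\xi(1+2s)\,\xi(3-2s)\,\Gamma(\tfrac{1+s}2)\,\Gamma(\tfrac{2-s}2).\]
This function is holomorphic for $-1<\re s<2$ and satisfies $f(1-s)=-f(s)$. The sum in \eqref{eq:orth} is $\frac1{2\pi i}\int_{(3/2)}f(s)\Lambda_{m,m'}(s)\dd s$. The integral on $\re s=-\frac12$ is the negative of this one, so the sum is half of the total residue at $0$ and $1$. That is $f(1)m$ if $m=m'$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
Write $D=\kappa n$ with $\kappa\in\{\pm1,\pm4\}$ and $n$ square-free, remove the factor $2$ from the even $m$, and split into $O(1)$ cases. It then suffices to bound
\begin{equation}\label{eq:reduced}
\sum_{N<n\le2N}\mu^2(n)\Big|\sum_ma_m\leg nm\Big|^2
\end{equation}
when $m$ is odd, square-free, in a fixed class modulo $4$, and in $[M,e^\eta M]$. Here $\eta$ is a small absolute constant.

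Take $R=N/M$ and write $K_n(a,b)=\sum a_m\overline{b_{m'}}K_n(m,m')$. Let $B<\infty$ be the largest eigenvalue of the form $Q(a)=\sum_n\Theta_R(n/M)K_n(a,a)$. Put $\ell_m=\frac12\log(m/M)\in[0,\eta/2]$. Lemma \ref{lem:weight} and Cauchy's estimates give
\[\Theta_R\Big(\frac n{\sqrt{mm'}}\Big)=\Theta_R\Big(\frac nM\Big)\Big(1+\sum_{j\ge1}b_j(n)(\ell_m+\ell_{m'})^j\Big),\qquad b_j(n)\ll1.\]
Insert this into \eqref{eq:orth} and sum against $a_m\overline{a_{m'}}$, where $a$ is a unit vector. Since $K_n$ is positive semidefinite, Cauchy--Schwarz bounds the terms with $j\ge1$ by
\[\ll\sum_{j\ge1}\sum_{i=0}^j\binom ji\,Q(a\ell^i)^{1/2}Q(a\ell^{j-i})^{1/2}\le B\sum_{j\ge1}\eta^j.\]
Hence $B\ll(1+R^{-1})M+\eta B$, and so $B\ll(1+R^{-1})M$ for small $\eta$. Finally, $\Theta_R(n/M)\gg R^{-1}$ for $N<n\le2N$. By Lemma \ref{lem:kernel}, the sum \eqref{eq:reduced} is $\ll RB\ll M+N$.
\end{proof}

\begin{cor}\label{cor:sieve}
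Write $m=qr^2$ with $q=q(m)$ square-free. If $c_m$ is supported on $(M,2M]$, where $M\ge\frac12$, then
\[\Big\|\sum_{q(m)>Y}\frac{c_m\chi_D(m)}{\sqrt m}\Big\|_Y^2\ll\frac1Y\sum_m|c_m|^2,\qquad\Big\|\sum_{q(m)\le Y}\frac{c_m\chi_D(m)}{\sqrt m}\Big\|_Y^2\ll\log(4M)\sum_m\frac{|c_m|^2}{qr}.\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:sieve}, the terms with a given $r$ have norm
\[\ll\frac1r\Big(\sum_q\Big(\frac1q+\frac1Y\Big)|c_{qr^2}|^2\Big)^{1/2}.\]
Now sum over $r$ using Cauchy--Schwarz.
\end{proof}

\section{Some mean value estimates}\label{sec:mean}

We begin with the off-diagonal terms of a mean square in $t$.

\begin{lem}\label{lem:off}
Let $Y,T\ge1$ and $\cL=\log(10YT)$. Let $W(a,b;t,\xi)$ be smooth in $t\in\R$ and $\xi\in[Y,2Y]$, supported on $T/2\le t\le3T$, and such that
\[T^jY^i\,\partial_t^j\partial_\xi^iW\ll\Big(1+\frac{ab}{YT}\Big)^{-2}\qquad(j\le4,\ i\le1).\]
Write
\[\frac1T\int\sum_{a\ne b}\frac{\chi_D(ab)}{\sqrt{ab}}\Big(\frac ab\Big)^{it}W(a,b;t,|D|)\dd t=E_1+E_2,\]
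where $E_1$ contains the terms with $q(ab)\le Y$ and $E_2$ the rest. Then
\[\|E_1\|_Y\ll\cL^{12}T^{-1/24},\qquad\|E_2\|_Y\ll1+(\cL/T)^{1/2}.\]
\end{lem}

\begin{proof}
The inequality $|f(|D|)|\le|f(Y)|+\int_Y^{2Y}|f'(\xi)|\dd\xi$ allows us to replace $|D|$ in $W$ by a fixed $\xi$. After integration by parts, the coefficient of $\chi_D(m)/\sqrt m$ is $\ll(1+m/YT)^{-2}\lambda(m)$, where
\[\lambda(m)=\sum_{ab=m,\ a\ne b}\big(1+T|\log(a/b)|\big)^{-4}.\]
Put $\varpi(qr^2)=1/(qr)$. By Corollary \ref{cor:sieve} and a dyadic decomposition, it is enough to prove, for $M\ge2$, that
\begin{equation}\label{eq:lambda}
\sum_{m\le M}\lambda(m)^2\ll\frac MT\Big(1+\frac{\log M}T\Big),\qquad\sum_{m\le M}\lambda(m)^2\varpi(m)\ll\frac{(\log M)^{20}}{T^{1/12}}.
\end{equation}

Let $\omega(f,g)=(1+T|\log(f/g)|)^{-2}$. Comparing the sum over $g>f$ with an integral and substituting $g=fe^s$, we find
\begin{equation}\label{eq:pairs}
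\sum_{fg\le X,\ f<g}\omega(f,g)\le\int_0^\infty\frac{e^s}{(1+Ts)^2}\sum_{f^2\le Xe^{-s}}f\dd s\le\frac XT.
\end{equation}
Every solution of $ab=a'b'$ has the form $a=f_1f_2$, $b=g_1g_2$, $a'=f_1g_2$, $b'=g_1f_2$. Its weight in $\lambda(m)^2$ is at most $\omega(f_1,g_1)\omega(f_2,g_2)$, and $a\ne b$ forces $f_1\ne g_1$ or $f_2\ne g_2$. By \eqref{eq:pairs}, the first sum in \eqref{eq:lambda} is therefore $\ll\frac MT\sum_{fg\le M}\omega(f,g)/(fg)$. A second use of \eqref{eq:pairs}, with partial summation, gives the first bound.

For the second bound, note that $\lambda\le d_2$ and $\sum_{m\le M}d_2(m)^3\varpi(m)\ll(\log M)^{35}$. By Cauchy--Schwarz it suffices to show that
\[\sum_{m\le M}\lambda(m)\varpi(m)\ll T^{-1/6}(\log M)^5.\]
The pairs with $|\log(a/b)|>T^{-1/2}$ contribute at most $T^{-2}\sum_{m\le M}d_2(m)\varpi(m)\ll T^{-2}(\log M)^5$. For the other pairs write $a=ga_0$ and $b=gb_0$ with $(a_0,b_0)=1$, so that $\varpi(ab)=\varpi(a_0)\varpi(b_0)/g$. Since $a_0\ne b_0$, we have $a_0\gg T^{1/2}$. If $a_0=qr^2$, then the larger of $q$ and $r$ is $\gg T^{1/6}$. Once the other variables are fixed, it lies in an interval of logarithmic length $O(T^{-1/2})$, so the sum of its reciprocal is $O(T^{-1/6})$. The other variables contribute $O((\log M)^4)$.
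\end{proof}

The next result contains Theorem \ref{thm:mom}.

\begin{prop}\label{prop:mean}
Let $Y\ge1$. For real $t\ne0$,
\begin{equation}\label{eq:point}
\big\|L(\tfrac12+it,\chi_D)^2\big\|_Y\ll(\log10Y)^{5/2+\varepsilon}\big(|t|^{-3}+t^2\big).
\end{equation}
For $T\ge1$ and $\cL=\log(10YT)$,
\begin{equation}\label{eq:average}
\Big\|\frac1T\int_T^{2T}|L(\tfrac12+it,\chi_D)|^2\dd t\Big\|_Y\ll\cL+\min\big(\cL^{12}T^{-1/24},\ \cL^{5/2+\varepsilon}(\log2T)^3\big).
\end{equation}
\end{prop}

\begin{proof}
Fix the sign of $D$, and let $\nu=\frac14$ if $D>0$ and $\nu=\frac34$ if $D<0$. Put $\tau_t(m)=\sum_{ab=m}(a/b)^{it}$. The approximate functional equation \cite[Theorem 5.3]{IK} reads
\[|L(\tfrac12+it,\chi_D)|^2=2\sum_m\frac{\chi_D(m)\tau_t(m)}{\sqrt m}V_t\Big(\frac m{|D|}\Big),\qquad V_t(u)=\frac1{2\pi i}\int_{(1)}\gamma_t(w)u^{-w}\frac{\mathrm dw}w,\]
where
\[\gamma_t(w)=e^{w^2}\pi^{-w}\,\frac{\Gamma(\nu+\frac{w+it}2)\Gamma(\nu+\frac{w-it}2)}{|\Gamma(\nu+\frac{it}2)|^2}.\]
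By Stirling's formula,
\begin{equation}\label{eq:stirling}
\partial_t^j\gamma_t(w)\ll_j\langle t\rangle^{\re w-j}e^{-|w|}\qquad(-\tfrac14\le\re w\le2).
\end{equation}
Let $\Sigma_1(t)$ be the part of the sum with $q(m)\le Y$, and let $\Sigma_2(t)$ be the rest.

Summing over the square part of $m$ gives
\[\Sigma_1(t)=\frac1{\pi i}\int_{(1)}\gamma_t(w)|D|^wP_D(w)\sum_{q\le Y}\frac{\mu^2(q)\chi_D(q)\tau_t(q)}{q^{1/2+w}\prod_{p\mid q}(1+p^{-1-2w})}\frac{\mathrm dw}w,\]
where
\[P_D(w)=\prod_{p\nmid D}\frac{1+p^{-1-2w}}{(1-p^{-1-2w+2it})(1-p^{-1-2w-2it})}.\]
Set $\cL_t=\log(10Y\langle t\rangle)$ and $Z(t)=|t|^{-1}+\log(2+|t|)$, and move to $\re w=1/\cL_t$. The Euler factors at primes dividing $D$ or $q$ have total size $O(\cL_t^\varepsilon)$. We have $\zeta(1+s)\ll|s|^{-1}+\log(2+|s|)$ for $\re s\ge0$. Treating $|w|\le|t|/2$ and $|w|>|t|/2$ separately, we get
\[\int e^{-|w|}\big|\zeta(1+2w)\zeta(1+2w+2it)\zeta(1+2w-2it)\big|\frac{|\mathrm dw|}{|w|}\ll\cL_tZ(t)^2.\]
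Next, $\tau_t(p)^2=2+2\cos(2t\log p)$. The standard bound for nonnegative multiplicative functions \cite[Theorem 01]{HT} gives, for $Q\ge2$,
\[\sum_{q\le Q}\mu^2(q)\tau_t(q)^2\ll\frac Q{\log Q}\exp\Big(\sum_{p\le Q}\frac{\tau_t(p)^2}p\Big)\ll Q(\log Q)\Big|\zeta\Big(1+\frac1{\log Q}+2it\Big)\Big|^2.\]
Proposition \ref{prop:sieve}, applied to $O(\cL_t)$ dyadic ranges, shows that the sum over $q$ has norm $\ll\cL_t^{3/2+\varepsilon}Z(t)$. Therefore
\begin{equation}\label{eq:sigma1}
\|\Sigma_1(t)\|_Y\ll\cL_t^{5/2+\varepsilon}Z(t)^3.
\end{equation}
For $\Sigma_2$ we stay on $\re w=1$. Corollary \ref{cor:sieve} gives $\|\Sigma_2(t)\|_Y\ll\langle t\rangle(\log10Y)^{3/2}$, and \eqref{eq:point} follows.

To prove \eqref{eq:average}, majorize the indicator function of $[T,2T]$ by a smooth bump supported on $[T/2,3T]$. By \eqref{eq:stirling}, the product of this bump with $V_t(ab/\xi)$ satisfies the hypotheses of Lemma \ref{lem:off}. The average of $\Sigma_2$ is then of the form $E_2$. The average of $\Sigma_1$ is $E_1+O(\cL)$, where $O(\cL)$ accounts for the terms $a=b$. It may also be bounded by \eqref{eq:sigma1}.
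\end{proof}

For Theorem \ref{thm:fourth} we also need a version for a single dyadic range.

\begin{lem}\label{lem:block}
Fix $\Psi\in C_c^\infty(0,\infty)$, let $x\ge1$, and put $S(t)=\sum_n\chi_D(n)n^{-1/2-it}\Psi(n/x)$. For $Y,T\ge1$,
\[\Big\|\frac1T\int_{-T}^T|S(t)|^2\dd t\Big\|_Y\ll1+(\log10YT)^{12}T^{-1/24}.\]
\end{lem}

\begin{proof}
By conjugation and dyadic decomposition, it is enough to treat $[T,2T]$. The range $|t|\le1$ is reduced to this case on replacing $\Psi(u)$ by $\Psi(u)u^{2i}$. Insert a smooth bump in $t$ as before. If $x\le\sqrt{YT}$, we expand the square. The diagonal terms are $O(1)$, and Lemma \ref{lem:off} bounds the others.

Suppose that $x>\sqrt{YT}$, and fix the sign of $D$. Write the functional equation as $L(s,\chi_D)=|D|^{1/2-s}\mathcal X(s)L(1-s,\chi_D)$. It gives
\[|S(t)|=\Big|\sum_n\frac{\chi_D(n)}{n^{1/2-it}}\Psi_t\Big(\frac{nx}{|D|}\Big)\Big|,\qquad\Psi_t(u)=\frac1{2\pi i}\int_{(2)}\tilde\Psi(-w)\frac{\mathcal X(\frac12+it-w)}{\mathcal X(\frac12+it)}u^{-w}\dd w.\]
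Stirling's formula on the lines $\re w=-\frac14$ and $\re w=2$ shows that
\[T^j\partial_t^j(u\partial_u)^i\Psi_t(u)\ll_{i,j}\min\big((u/T)^{1/4},(T/u)^2\big)\qquad(t\asymp T).\]
Since $YT/x\le\sqrt{YT}$, we conclude as in the first case.
\end{proof}

\section{The shifted fourth moment}\label{sec:shifted}

Let $z=(z_1,\dots,z_4)$. For $I\subseteq\{1,2,3,4\}$, let $z^I$ be obtained by changing the signs of the coordinates in $I$. Define
\[\sigma(z)=\frac12\sum_jz_j,\qquad\tau_z(n)=\sum_{n_1n_2n_3n_4=n}\prod_jn_j^{-z_j},\qquad\mathcal Z(z)=\prod_{i\le j}\zeta(1+z_i+z_j),\]
and
\[B_p(z)=\sum_{r\ge1}\frac{\tau_z(p^{2r})}{p^r},\qquad\mathcal A(z)=\prod_p\Big(1+\frac p{p+1}B_p(z)\Big)=\mathcal Z(z)A(z).\]
The Euler product $A(z)$ is holomorphic and bounded for $\re z_j\ge-\frac15$, and $2A(0)=a_2^S$. With $g(s)=\pi^{-s/2}\Gamma(\frac14+\frac s2)$, the prediction of \cite{CFKRS} for discriminants of size $\xi$ is
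\[\mathcal R(z;\xi)=\sum_I\mathcal A(z^I)\prod_{j\in I}\xi^{-z_j}\frac{g(-z_j)}{g(z_j)}.\]
In this section $X\ge4$, $U\ge1$, and $\Phi$ is a smooth function supported on $[\frac12,3]$ with $\Phi^{(j)}\ll_jU^j$.

\begin{prop}\label{prop:shifted}
There is an absolute constant $\delta\in(0,\frac1{100})$ such that, for purely imaginary $z_j$ with $|z_j|\le\delta$,
\[\sum_D\Phi\Big(\frac DX\Big)\prod_{j=1}^4L(\tfrac12+z_j,\chi_D)=\frac3{\pi^2}\int_0^\infty\Phi\Big(\frac\xi X\Big)\mathcal R(z;\xi)\dd\xi+O\big(UX(\log X)^{5+\varepsilon}\big).\]
\end{prop}

We will multiply by the symplectic Weyl denominator
\[\Delta(z)=\prod_jz_j\prod_{i<j}(z_i^2-z_j^2),\]
which cancels the poles of every $\mathcal A(z^I)$ near the imaginary axes. The following observation lets us divide by it again.

\begin{lem}\label{lem:circle}
Given $z\in\C^4$ and $\eta>0$, there is $0<r\le\eta$ such that every linear factor of $\Delta$ has modulus $\gg\eta$ on the circle $\{z+\lambda(1,2,3,4):|\lambda|=r\}$.
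\end{lem}

\begin{proof}
Each of the $16$ factors vanishes for exactly one $\lambda$. Choose $r$ at distance at least $\eta/40$ from the moduli of these values.
\end{proof}

For $D>1$ the function $\Lambda_D(s)=D^{s/2}g(s)L(\frac12+s,\chi_D)$ is even and entire. Put
\[\mathcal M(z)=\sum_D\Phi\Big(\frac DX\Big)\prod_j\Lambda_D(z_j),\qquad J(z)=X^{1+\sigma(z)}\tilde\Phi(1+\sigma(z)).\]
Let $\Pi(z)=\Delta(z)\prod_j(z_j^2-\frac14)e^{z_j^2}$, which is odd in each variable. For $u\in\R^4$ define
\[[f](u)=\int_{\re z=0}\Pi(z)f(z)e^{u\cdot z}\dd z.\]
We write $z^{(l)}=z^{\{l\}}$ for $1\le l\le4$, and we set $z^{(0)}=z$ and $z_0=0$. The letter $C$ denotes a sufficiently large absolute constant.

\subsection{Poisson summation}

\begin{lem}\label{lem:poisson}
There are meromorphic functions $\rho_0,\dots,\rho_4$, independent of $\Phi$ and $X$, with the following properties. Each $\Delta\rho_l$ is holomorphic and of polynomial growth for $|\re z_j|\le\frac1{10}$, and $\rho_0(z)=\frac3{\pi^2}\mathcal A(z)\prod_jg(z_j)$. If $\sum_ju_j\le0$ and $R=\min(X,e^{-\sum u_j})$, then
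\[[\mathcal M](u)=\sum_{l=0}^4\big[\rho_l(z)J(z^{(l)})\big](u)+O\big(U^CX(\log X)^{5+\varepsilon}R^{-1/5}\big).\]
\end{lem}

\begin{proof}
From \eqref{eq:point} and H\"older's inequality we have, allowing also $D=1$,
\begin{equation}\label{eq:holder}
\sum_{|D|\le H}\prod_j\big|t_jL(\tfrac12+it_j,\chi_D)\big|\ll H(\log10H)^{5+\varepsilon}\prod_j\big(|t_j|^{-1/2}+t_j^2\big)\qquad(H\ge1).
\end{equation}
Note that the right-hand side is locally integrable.

The fundamental discriminants are the integers other than $1$ that have no odd square factor greater than $1$ and lie in one of the classes
\[1\bmod8,\qquad5\bmod8,\qquad8\bmod16,\qquad12\bmod16.\]
On these classes $\chi_D(2)=1,-1,0,0$ respectively. Fix a class and let $\vartheta$ be its indicator function, which is invariant under multiplication by odd squares. Put
\[F(z)=\Pi(z)\prod_j\frac{g(z_j)}{1-\chi_D(2)2^{-1/2-z_j}},\qquad v_j=u_j+\tfrac12\log X,\qquad\mathcal N=e^{\sum v_j}\le X^2/R.\]
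Let $L_m^*(s)$ be the continuation of $\sum_{n\text{ odd}}\leg mnn^{-1/2-s}$. The class contributes $\sum_{a\text{ odd}}\mu(a)S_a$ to $[\mathcal M](u)$, where $Y=X/a^2$ and
\[S_a=\sum_m\vartheta(m)\int_{\re z=0}F(z)e^{v\cdot z}\,\Phi\Big(\frac mY\Big)\Big(\frac mY\Big)^{\sigma(z)}\prod_jL^*_{a^2m}(z_j)\dd z.\]
In what follows, all integrals converge because $F$ has Gaussian decay and $\tilde\Phi(s)\ll_jU^j\langle s\rangle^{-j}$. Only a bounded value of $j$ is ever needed, which accounts for the factor $U^C$.

\emph{Large $a$.} Write $4a^2m=Db^2$, with $D$ fundamental or equal to $1$. Then $a\mid b$ and $L^*_{a^2m}(it)\ll b^\varepsilon|L(\frac12+it,\chi_D)|$. Since $z_1z_2z_3z_4$ divides $F$, the bound \eqref{eq:holder} gives
\[\sum_{a>R^{1/4}}|S_a|\ll X(\log X)^{5+\varepsilon}\sum_{b>R^{1/4}}b^{-2+\varepsilon}\ll X(\log X)^{5+\varepsilon}R^{-1/5}.\]

\emph{Small $a$.} Let $a\le R^{1/4}$, so that $Y\ge1$. As $F$ vanishes at $z_j=\frac12$, we may move to $\re z_j=2$ and expand the Dirichlet series. For odd $n$ write
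\[\sum_{b\bmod n}\leg bne^{2\pi ibh/n}=\epsilon_nG_h(n),\]
where $\epsilon_n=1$ or $i$ according as $n\equiv1$ or $3\bmod4$. By \cite[Lemma 2.3]{Sound}, $G_h$ is multiplicative, and for $\alpha=v_p(h)$ and $e\ge1$,
\begin{equation}\label{eq:gauss}
G_h(p^e)=\begin{cases}p^e(1-1/p)&e\le\alpha,\ e\text{ even},\\-p^\alpha&e=\alpha+1\text{ even},\\\leg{hp^{-\alpha}}pp^{\alpha+1/2}&e=\alpha+1\text{ odd},\\0&\text{otherwise.}\end{cases}
\end{equation}
The function $n\mapsto\frac{\epsilon_n}{16}\sum_{b\bmod16}\vartheta(nb)e^{2\pi ibh/16}$ depends only on $n$ modulo $8$. It therefore equals $\sum_\kappa c_\kappa(h)\leg\kappa n$, where $\kappa\in\{\pm1,\pm2\}$. The coefficients $c_\kappa(h)$ are bounded, periodic modulo $16$, and unchanged when $h$ is multiplied by an odd square. Poisson summation modulo $16n$ now gives
\[\sum_m\vartheta(m)\leg mnf\Big(\frac mY\Big)=\frac Yn\sum_\kappa\sum_{h\in\mathbb Z}c_\kappa(h)G_{\kappa h}(n)\hat f\Big(\frac{hY}{16n}\Big),\]
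where $\hat f$ is the Fourier transform. We take $f(\xi)=\Phi(\xi)\xi^{\sigma(z)}$. For $h\ne0$,
\[\frac Yn\hat f\Big(\frac{hY}{16n}\Big)=\frac1{2\pi i}\int_{(-1/4)}\tilde\Phi(w+\sigma(z))\Gamma_h(w)\Big(\frac Yn\Big)^w\dd w,\qquad\Gamma_h(w)=\Gamma(1-w)\Big(\frac{\pi ih}8\Big)^{w-1}.\]
Hence the pair $(\kappa,h)$ contributes
\begin{equation}\label{eq:dual}
\frac{c_\kappa(h)}{2\pi i}\iint F(z)e^{v\cdot z}\tilde\Phi(w+\sigma(z))Y^w\,\Gamma_h(w)\mathcal D_{\kappa h}(z')\dd w\dd z
\end{equation}
to $S_a$, where $z'_j=z_j+w-\frac12$ and $\mathcal D_k(z')=\sum_{(n,2a)=1}G_k(n)\tau_{z'}(n)/n$. The sums over $h$ and $n$ converge absolutely on these contours.

\emph{The terms where $\kappa h$ is not a square.} Write $h=h_1b^2$ with $h_1$ square-free, and let $D$ be the discriminant of $\Q(\sqrt{\kappa h})$. Put $x_j=p^{-1/2-z_j'}$. By \eqref{eq:gauss}, the Euler factor of $\mathcal D_{\kappa h}$ at $p\nmid2ab$ is $1+\chi_D(p)\sum_jx_j$ if $p\nmid h_1$, and $1-\sum_{i\le j}x_ix_j$ if $p\mid h_1$. At $p\mid b$ it is $O(v_p(b)^4)$ when $\re z_j'\ge0$. Therefore
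\[\mathcal D_{\kappa h}(z')=\frac{E(z')}{\mathcal Z(z')}\prod_jL(\tfrac12+z_j',\chi_D),\]
where $E$ is holomorphic and $O((ab)^\varepsilon)$ for $\re z_j'\ge0$. In this region $1/\mathcal Z(z')\ll|z_1'z_2'z_3'z_4'|\langle z'\rangle^6$, so \eqref{eq:holder} applies.

Fix $\kappa$ and $b$, and take the terms with $H\le|h_1|<2H$. The corresponding $D$ are distinct and satisfy $|D|\le16H$. Move to $\re w=\pm\frac14$ and $\re z_j'=0$. These terms contribute
\[\ll U^C(ab)^\varepsilon\,\frac{\mathcal N^{1/2}}{b^2}\Big(\frac{Hb^2Y}{\mathcal N}\Big)^{\pm1/4}(\log10H)^{5+\varepsilon}.\]
Choosing the better sign and summing over $b$ and dyadic $H$, we obtain $O(U^Ca^\varepsilon\mathcal N^{1/2}(\log X)^{5+\varepsilon})$.

\emph{The terms $h=\kappa b^2$ with $b\ge1$.} Summing \eqref{eq:gauss} over the power of $p$ in $b$, we find
\[\sum_\kappa\sum_{b\ge1}c_\kappa(\kappa b^2)\Gamma_{\kappa b^2}(w)\mathcal D_{b^2}(z')=\Omega(w)\prod_{p\nmid2a}\mathcal P_p,\]
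where
\begin{align*}
\mathcal P_p&=1+\Big(1-\frac1p\Big)B_p(z)+(p^{-w}-p^{w-2})\sum_{r\ge0}\frac{\tau_z(p^{2r+1})}{p^r},\\
\Omega(w)&=\zeta(2-2w)(1-4^{w-1})\sum_\kappa\Gamma_\kappa(w)\sum_{e\ge0}c_\kappa(4^e\kappa)4^{e(w-1)}.
\end{align*}
The coefficient $c_\kappa(4^e\kappa)$ is constant for $e\ge2$. Hence $\Omega$ continues to $\re w<2$ with polynomial growth and at most simple poles at $\frac12$ and $1$. Moreover,
\[\prod_{p\nmid2a}\mathcal P_p=E_a(z,w)\,\mathcal Z(z)\prod_j\frac{\zeta(w+z_j)}{\zeta(2-w+z_j)},\]
where $E_a$ is holomorphic and $O(a^\varepsilon)$ as long as the real parts of all $w+z_j$, $2-w+z_j$, and $1+2z_j$ are at least $\frac35$.

Move first to $\re w=\frac{199}{200}$, crossing $w=\frac12$. Then move to $\re z_j=j/100$, crossing no pole. Finally move back to $\re w=\frac35$, crossing the four simple poles $w=1-z_l$. In the residue at $w=\frac12$ and in the remaining integral we move to $\re z_j=\frac1{10}$. The poles of that residue at $z_j=\frac12$ are cancelled by $F$. Both terms are $O(U^Ca^\varepsilon Y^{3/5}\mathcal N^{1/10})$. The residue at $w=1-z_l$ contributes
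\begin{equation}\label{eq:residue}
\int F(z)e^{v\cdot z}\,\tilde\Phi\big(1+\sigma(z^{(l)})\big)Y^{1-z_l}R_{l,a}(z)\dd z,
\end{equation}
where
\[R_{l,a}(z)=\Omega(1-z_l)E_a(z,1-z_l)\prod_{j\ne l}\zeta(1+z_j-z_l)\prod_{\substack{i\le j\\i,j\ne l}}\zeta(1+z_i+z_j).\]

\emph{The term $h=0$.} This is \eqref{eq:residue} with $l=0$, where $R_{0,a}(z)$ is the density of the class times $\prod_{p\nmid2a}(1+(1-1/p)B_p(z))$.

Summed over $a\le R^{1/4}$, the errors above are $\ll U^C(XR^{-1/4+\varepsilon}(\log X)^{5+\varepsilon}+X^{4/5})$, which is acceptable. For each $l$, the function $\Delta R_{l,a}$ is holomorphic and $O(a^\varepsilon\langle z\rangle^C)$ when $|\re z_j|\le\frac1{10}$. We may thus move \eqref{eq:residue} to $\re z=0$ and extend the sum to all odd $a$, at a cost of $O(XR^{-1/5})$. This proves the formula, with
\[\rho_l(z)=\sum_{\text{classes}}\ \prod_j\frac{g(z_j)}{1-\chi_D(2)2^{-1/2-z_j}}\sum_{a\text{ odd}}\frac{\mu(a)R_{l,a}(z)}{a^{2-2z_l}}.\]
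For $l=0$, the factor at an odd prime is $1-p^{-2}+(1-1/p)B_p$, and the four classes give $\frac14(1+B_2)+\frac18$ at the prime $2$. Both are equal to $(1-p^{-2})(1+\frac p{p+1}B_p)$, as required.
\end{proof}

\subsection{The use of the functional equation}

\begin{proof}[Proof of Proposition \ref{prop:shifted}]
Since $\mathcal M$ is even in each variable, $[\mathcal M](u)$ is odd in each $u_j$. We first use this to identify $\rho_l$ for $l\ge1$.

Fix $\Phi\ne0$ and $v\in\R^4$, put $u_j=v_j-\frac12\log X$, and let $X\to\infty$. Lemma \ref{lem:poisson} applies at both $u$ and $u^{(l)}$, with error $o(X)$. In the term with index $l'$, the integrand depends on $X$ through the factor $X^{1-z_{l'}}$ in the first case and $X^{1+z_l-z_{l'}}$ in the second. By the Riemann--Lebesgue lemma, only $l'=0$ survives in the first case and only $l'=l$ in the second. Substituting $z\mapsto z^{(l)}$ in the latter, the relation $[\mathcal M](u^{(l)})=-[\mathcal M](u)$ becomes
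\[\int_{\re z=0}\Pi(z)\tilde\Phi(1+\sigma(z))\big(\rho_0(z)-\rho_l(z^{(l)})\big)e^{v\cdot z}\dd z=0.\]
This holds for all $v$, so $\rho_l(z)=\rho_0(z^{(l)})$.

Now put
\[\mathcal E(z)=\mathcal M(z)-\sum_I\rho_0(z^I)J(z^I).\]
This function is invariant under signed permutations of the $z_j$. For $|\re z_j|<\frac1{10}$, the holomorphic function $\Delta\mathcal E$ is therefore alternating and vanishes on each hyperplane of $\Delta=0$. Thus $\mathcal E$ is holomorphic there, and so is $\mathcal R(z;\xi)$ by the same reasoning.

Suppose that all $u_j\le0$, and write $|u|=\sum_j|u_j|$. If $|I|\ge2$, moving to $\re z_j=\frac1{10}$ shows that the term $I$ contributes $O(Xe^{-|u|/10})$ to $[\mathcal E](u)$. The other five terms are the main terms of Lemma \ref{lem:poisson}. With $X_1=X(\log X)^{5+\varepsilon}$, it follows that
\[[\mathcal E](u)\ll U^CX_1\big(e^{-|u|/10}+X^{-1/5}\big).\]
By oddness this holds for all $u\in\R^4$.

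We have two further bounds. First, \eqref{eq:holder} gives $[\mathcal E](u)\ll X_1$. Second, moving to $\re z_j=\pm\frac1{10}$ and using the convexity bound gives $[\mathcal E](u)\ll X^3e^{-|u|/10}$, which we use for $|u|>40\log X$. Altogether,
\[[\mathcal E](u)\ll X_1\min\big(1,U^Ce^{-|u|/200}\big)\le UX_1e^{-|u|/(200C)}.\]
Fourier inversion and analytic continuation yield $\Pi(z)\mathcal E(z)\ll UX_1$ for $|z_j|\le1/(400C)$. By Lemma \ref{lem:circle} and the maximum principle, $\mathcal E(z)\ll UX_1$ for $|z_j|\le\delta:=1/(800C)$.

Finally, given imaginary $z$ in this range, apply this bound with $\Phi(\xi)\xi^{-\sigma(z)}$ in place of $\Phi(\xi)$, and divide by $X^{\sigma(z)}\prod_jg(z_j)$.
\end{proof}

\section{The leading coefficients and the symplectic integral}\label{sec:leading}

Near the origin, $\mathcal R$ is modeled by
\[\mathcal R_0(z)=\sum_I\frac{e^{-\sum_{j\in I}z_j}}{\prod_{i\le j}(z_i^I+z_j^I)}.\]
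This function is entire, as \eqref{eq:R0} below shows. For $\ell\in\{2,4\}$ and $t\in\R^\ell$, set $\mathbf t=(t_1,t_1,t_2,t_2)$ if $\ell=2$ and $\mathbf t=t$ if $\ell=4$. Define
\[\mathcal I_\ell(c)=\frac1{(2\pi)^\ell}\int_{\R^\ell}e^{ic(t_1+\cdots+t_\ell)}\mathcal R_0(i\mathbf t)\dd t.\]

\begin{lem}\label{lem:scaling}
Let $y$ be large, $\cL=\log y$, $x=y^c$, and $\xi\asymp y$. Suppose that $\psi(t)=2+O(|t|+1/\cL)$ for $|t|\le\delta$. Then, for $\ell\in\{2,4\}$,
\[\frac1{(2\pi)^\ell}\int_{[-\delta,\delta]^\ell}\mathcal R(i\mathbf t;\xi)\prod_{j=1}^\ell x^{it_j}\psi(t_j)\dd t=2^{\ell-1}a_2^S\,\mathcal I_\ell(c)\cL^{10-\ell}+O(\cL^{9-\ell}).\]
\end{lem}

\begin{proof}
For $\tau\in\R^4$ let $w(\tau)=\sum_I\prod_{i\le j}\langle\tau_i^I+\tau_j^I\rangle^{-1}$. When $|z_j|\le2\delta\cL$, each term of $\mathcal R(z/\cL;\xi)$ equals the corresponding term of $\mathcal R_0(z)$ times $\cL^{10}(A(0)+O(|z|/\cL))$. Apply the maximum principle on the circle of Lemma \ref{lem:circle} with $\eta=1$. We get $\mathcal R_0(i\tau)\ll w(\tau)$ for all $\tau$, and
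\[\mathcal R(i\tau/\cL;\xi)=A(0)\cL^{10}\mathcal R_0(i\tau)+O\big(\cL^9\langle\tau\rangle w(\tau)\big)\qquad(|\tau_j|\le\delta\cL).\]
After rescaling by $\cL$, it remains to check that $\langle\mathbf t\rangle w(\mathbf t)$ is integrable on $\R^\ell$. Assume that $|t_1|$ is the largest coordinate.

If $\ell=4$, this function is $\ll\sum_\pm\prod_{j=2}^4\langle t_j\rangle^{-1}\langle t_1\pm t_j\rangle^{-1}$. Its integral over $t_2,t_3,t_4$ is $O(\langle t_1\rangle^{-2})$.

If $\ell=2$, put $\tau=\mathbf t^I$. One of $\tau_1+\tau_2$, $\tau_1+\tau_3$, $\tau_2+\tau_3$ has modulus $\gg|t_1|$. Hence $\langle\mathbf t\rangle w(\mathbf t)\ll\langle t_1\rangle^{-2}\langle t_2\rangle^{-2}$.
\end{proof}

\begin{prop}\label{prop:leading}
We have $2\mathcal I_2(c)=\gamma^S_{d_2,2}(c)$ for $0\le c\le2$, and $8\mathcal I_4(c)=\beta(c)$ for $0\le c\le1$. The function $\gamma^S_{d_2,2}$ has the properties stated in Theorem \ref{thm:main}.
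\end{prop}

\begin{proof}
Put $\Delta_2(z_1,z_2)=z_1z_2(z_1^2-z_2^2)$. Cauchy's determinant gives
\[\frac1{\prod_{i\le j}(z_i+z_j)}=\frac{\det\left[1/(z_i+z_j)\right]_{i\le2<j}}{16\,\Delta_2(z_1,z_2)\Delta_2(z_3,z_4)}.\]
Multiply by $e^{\sigma(z)}$ and sum over sign changes. By multilinearity, the entry $1/(z_i+z_j)$ is replaced by
\[\frac{2\sinh\frac{z_i+z_j}2}{z_i+z_j}-\frac{2\sinh\frac{z_i-z_j}2}{z_i-z_j}=4\int_0^{1/2}\sinh(uz_i)\sinh(uz_j)\dd u.\]
Expanding the determinant, we obtain
\begin{equation}\label{eq:R0}
\mathcal R_0(z)=e^{-\sigma(z)}\iint_{0<v<u<1/2}\phi_{u,v}(z_1,z_2)\,\phi_{u,v}(z_3,z_4)\dd u\dd v,
\end{equation}
where
\[\phi_{u,v}(z_1,z_2)=\frac{\sinh(uz_1)\sinh(vz_2)-\sinh(vz_1)\sinh(uz_2)}{\Delta_2(z_1,z_2)}.\]
The function $\phi_{u,v}$ is entire. In vertical strips it is uniformly $\ll(\langle z_1\rangle\langle z_2\rangle\langle z_1+z_2\rangle\langle z_1-z_2\rangle)^{-1}$, which justifies the Fourier inversions below.

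\emph{The case $\ell=4$.} Let $f$ be the indicator function of $[-u,u]\times[-v,v]$ minus that of $[-v,v]\times[-u,u]$. For $\re z_1>|\re z_2|$,
\[\phi_{u,v}(z)=\frac14\int_{\R^2}f(r)e^{r\cdot z}\dd r\cdot\frac12\int_{r_1\ge|r_2|}e^{-r\cdot z}\dd r.\]
Thus $\phi_{u,v}(z)=\int m(s)e^{s\cdot z}\dd s$, where $8m(s)$ is the integral of $f$ over the cone $r_1-s_1\ge|r_2-s_2|$. The function $m$ is even, because $\phi_{u,v}$ is. When $s_1=s_2=s\ge0$, the cone lies in $r_1\ge|r_2|$, and there $f$ is the indicator function of $[v,u]\times[-v,v]$. Hence $m(s,s)=\frac18\alpha_{u,v}(2|s|)$. Now \eqref{eq:R0} gives
\[\mathcal I_4(c)=\iint m(\tfrac12-c,\tfrac12-c)^2\dd u\dd v=\tfrac18\beta(c).\]

\emph{The case $\ell=2$.} Put $a=u+v$, $b=u-v$, and $h_{a,b}(s)=b(a-|s|)_+^2-a(b-|s|)_+^2$, where $r_+=\max(r,0)$. Then
\[\phi_{u,v}(z,z)=\frac{b\sinh az-a\sinh bz}{4z^3}=\frac1{16}\int_\R h_{a,b}(s)e^{sz}\dd s,\]
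and therefore
\begin{equation}\label{eq:I2}
2\mathcal I_2(c)=\frac1{256}\iint_{0<b<a,\ a+b<1}h_{a,b}(1-c)^2\dd a\dd b.
\end{equation}

We compare this with the matrix integral. The dual Cauchy identity for symplectic groups \cite[Lemma 4]{BG} states that, for $U\in\mathrm{Sp}(2N)$,
\[\prod_{j=1}^2x_j^{-N}\det(I+x_jU)=\sum_{N\ge\mu_1\ge\mu_2\ge0}\chi_\mu^{\mathrm{Sp}(4)}(x_1,x_2)\,\chi_{\tilde\mu}^{\mathrm{Sp}(2N)}(U),\]
where the $\chi^{\mathrm{Sp}(2N)}_{\tilde\mu}$ are distinct irreducible characters. So $I^S_{d_2,2}(n;N)$ is the sum over $\mu$ of the squared coefficient of $x^{n-2N}$ in $\chi^{\mathrm{Sp}(4)}_\mu(x,x)$. With $u=\mu_1+2$, $v=\mu_2+1$, $a=u+v$, and $b=u-v$, the Weyl character formula gives
\[\chi_\mu^{\mathrm{Sp}(4)}(e^z,e^z)=\frac{b\sinh az-a\sinh bz}{4\sinh^3z}.\]
Expand $(4\sinh^3z)^{-1}=2\sum_{r\ge0}\binom{r+2}2e^{-(2r+3)z}$. The coefficient of $e^{jz}$ is then $\frac18h_{a,b}(j)+O(N)$ if $a-j$ is odd, and $0$ otherwise. The sum over $(u,v)$ is a Riemann sum over half of the lattice points. Hence $I^S_{d_2,2}(2cN;N)/(2N)^8$ tends to \eqref{eq:I2}, which is thus equal to $\gamma^S_{d_2,2}(c)$.

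The symmetry and the positivity are visible in \eqref{eq:I2}. For $0\le c\le1$, put $s=1-c$. Symmetrizing in $a$ and $b$ turns the double integral in \eqref{eq:I2} into
\[\iint_{\substack{a,b>0\\a+b<1}}\big(b^2(a-s)_+^4-ab(a-s)_+^2(b-s)_+^2\big)\dd a\dd b=\frac{c^8}{840}-\frac{(2c-1)_+^6(17-4c-4c^2)}{10080}.\]
This proves \eqref{eq:gamma}.
\end{proof}

\section{The proofs of the asymptotic formulas}\label{sec:proofs}

We may assume that $y$ is large. Put $\cL=\log y$ and $c=\log x/\log y$. Let $(k,\ell)=(2,2)$ for Theorem \ref{thm:main} and $(k,\ell)=(1,4)$ for Theorem \ref{thm:fourth}.

Fix a smooth real function $V$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. For $H\ge\cL$ define
\[\mathcal T_H=\frac1{\sqrt x}\sum_nd_k(n)\chi_D(n)V\Big(H\log\frac nx\Big)=\frac1{2\pi}\int_\R L(\tfrac12+it,\chi_D)^kx^{it}\psi_H(t)\dd t,\]
where
\[\psi_H(t)=-\frac1{\frac12+it}\int_\R V'(u)e^{(1/2+it)u/H}\dd u.\]
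We have $\psi_H(t)=2+O(|t|+1/H)$ and $\psi_H(t)\ll\langle t\rangle^{-1}(1+|t|/H)^{-2}$. Write $\mathcal T_H=\mathcal U+\mathcal V$, where $\mathcal U$ is the part of the integral with $|t|\le\delta$. Both parts are real.

Since $\mathcal U^\ell\ge0$, we can bound its average from above and below using smooth approximations $\Phi$ to the indicator function of $(1,2]$, with $\Phi^{(j)}\ll_jU^j$ and $\int\Phi=1+O(1/U)$. There are $3y/\pi^2+O(\sqrt y)$ fundamental discriminants in $(y,2y]$. Proposition \ref{prop:shifted} and Lemma \ref{lem:scaling} therefore give
\begin{equation}\label{eq:low}
\mathbb E^*_y\,\mathcal U^\ell=2^{\ell-1}a_2^S\,\mathcal I_\ell(c)\cL^{10-\ell}+O\big(\cL^{9-\ell}+\cL^{10-\ell}/U+U\cL^{5+\varepsilon}\big).
\end{equation}
By Proposition \ref{prop:leading}, the main term is the desired one in both cases.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $H=y^2$ and $U=\cL$. The smoothing affects only $O(1)$ integers $n$, so $\mathcal T^S_{d_2;x}(D)/\sqrt x=\mathcal T_H+O(1)$.

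We estimate $\mathcal V$ by Proposition \ref{prop:mean}. The range $\delta\le|t|\le1$ contributes $O(\cL^{5/2+\varepsilon})$ to $\|\mathcal V\|_y$, by \eqref{eq:point}. By \eqref{eq:average}, so does each of the $O(\log\cL)$ dyadic ranges $T\le|t|\le2T$ with $1\le T\le\cL^{300}$. The remaining dyadic ranges contribute
\[\ll\sum_T(1+T/H)^{-2}\log(yT)\ll\cL^2.\]
Thus $\|\mathcal V\|_y\ll\cL^{5/2+\varepsilon}$. Combining this with \eqref{eq:low} and Cauchy--Schwarz proves the theorem with error $O(x\cL^7)$. This suffices when $y\le x^{10}$.

Suppose that $y>x^{10}$. Removing odd square factors by M\"obius inversion and using periodicity, we see that $\mathbb E^*_y\chi_D(n)$ is within $O(ny^{-1/2})$ of a quantity independent of $y$. So the mean square changes by $O(1)$ when $y$ is replaced by $x^{10}$. By \eqref{eq:gamma} the main term does not change at all, and the theorem follows.
\end{proof}

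\begin{proof}[Proof of Theorem \ref{thm:fourth}]
Write $|f|_4=(\mathbb E^*_y|f|^4)^{1/4}$. Take $H=\cL^{300}$ and $U=\cL^{1/2}$. Applying Cauchy--Schwarz on each dyadic range of $t$, and then Proposition \ref{prop:mean}, gives $|\mathcal V|_4\ll\cL^{5/4+\varepsilon}$.

It remains to remove the smoothing. Choose $\Psi$ in Lemma \ref{lem:block} with $\Psi(u)=\sqrt u$ on $[1/e,e]$. The function $V(2u)-V(u)$ is smooth and supported on $[-1,1]$. For $K\ge H$, Fourier inversion gives
\[\mathcal T_{2K}-\mathcal T_K\ll\frac1K\int_\R|S(t)|\Big(1+\frac{|t|}K\Big)^{-2}\dd t.\]
By Cauchy--Schwarz and Lemma \ref{lem:block}, $|\mathcal T_{2K}-\mathcal T_K|_4\ll1$. After $O(\cL)$ doublings we reach $K\ge y$, and then $\mathcal T^S_{d_1;x}(D)/\sqrt x=\mathcal T_K+O(1)$. Hence
\[\big|\mathcal T^S_{d_1;x}/\sqrt x-\mathcal U\big|_4\ll\cL^{5/4+\varepsilon}.\]
By \eqref{eq:low} we have $|\mathcal U|_4\ll\cL^{3/2}$. The two fourth moments therefore differ by $O(\cL^{9/2+5/4+\varepsilon})$, and \eqref{eq:low} completes the proof.
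\end{proof}

\end{document}
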